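\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pE}{\tilde{E}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\ideg}{ideg}

\title{Sum of squares lower bounds from a story and one eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Potechin's main result on symmetric problems gives a sum of squares lower bound from any story whose probabilities are rational functions of the parameters, are truthful for many parameter values, and stay non-negative for the first few queries. His argument rests on a decomposition of squares, obtained either from the representation theory of the symmetric group or from a long explicit calculation. In this paper, we prove the result, with its full degree bound, in two short steps:
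\begin{enumerate}
\item Average a negative eigenvector of the moment matrix over the permutations which fix the indices of one of its monomials.
\item Interpolate a single identity, which shows that the square of this average has non-negative pseudo-expectation.
\end{enumerate}
We also revisit his intermediate theorem that good stories imply lower bounds. We give a short proof of it, again with the full degree bound, for stories whose answers do not depend on the order of the queries. As literally worded, without this condition, that theorem is false. We give a counterexample and a sharp degree condition under which it does hold.
\end{abstract}

\section{Introduction}
The sum of squares hierarchy (SOS) is a sequence of semidefinite programs which can also be viewed as a proof system for refuting polynomial equations over $\mathbb{R}$. Although it captures many of the best known approximation algorithms, it is slow to notice that a count must be an integer. The basic example is Grigoriev's lower bound for knapsack \cite{Gri01}.

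Potechin \cite{Pot19} turned this weakness into a general method for problems which are symmetric under permutations of $[n]=\{1,\dots,n\}$. Indices are queried one at a time, and an adversary who pretends to have a solution announces probabilities for what happens to them. This story defines pseudo-expectation values, and the hard part is to show that they are non-negative on squares. In this paper, we show this using only the spectral theorem and interpolation. The whole proof is contained in Section \ref{symmetrysection} and subsection \ref{proofsubsection}.

\subsection{SOS lower bounds from stories}
The terms below are defined in Sections \ref{prelimsection}, \ref{honestsection} and \ref{goodsection}. Numbered references to \cite{Pot19} follow its arXiv version, where the main result is Theorem 3.7.

\begin{theorem}[Main theorem]\label{main}
Let $S$ be a level $n'$ story for a symmetric problem $P$. If $S$ is rational and densely honest, and its weights are non-negative for the first $r$ queries, then index degree $\min\{2r+1,n'\}$ SOS fails to refute $P$.
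\end{theorem}

The bound in \cite{Pot19} is $\min\{2r,n'\}$; the extra $1$ comes only from rounding. The three applications given there follow.

\begin{corollary}\label{applications}
Index degree $\min\{2r+1,n\}$ SOS fails to refute each of the following systems, which also include the equation $x^2=x$ for every variable $x$.
\begin{enumerate}
\item Knapsack: $\sum_i x_i=k$, where $0<k<n$ and $r=\lfloor\min\{k,n-k\}\rfloor+1$.
\item The MOD 2 principle: $\sum_{j\neq i}x_{ij}=1$ for all $i$, where $n\geq3$ is odd and $r=\frac{n+1}{2}$.
\item The triangle problem: $\sum_{i<j}x_{ij}=\frac n2(n-\frac nk)$ and $\sum_{i<j<l}x_{ij}x_{il}x_{jl}=\frac n6(n-\frac nk)(n-\frac{2n}k)$, where $n\geq3$, $1\leq k\leq n$ and $r=\lfloor\min\{k,\frac nk\}\rfloor+1$.
\end{enumerate}
\end{corollary}

Potechin approaches Theorem \ref{main} in two stages. He shows that its hypotheses make $S$ a level $(r,n')$ \emph{good story} (his Theorem 6.9, our Proposition \ref{verifying}). He then asserts that every such good story gives an index degree $\min\{2r,n'\}$ lower bound (his Theorem 5.11). Our proof of Theorem \ref{main} does not pass through good stories, but the same method handles them.

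\begin{theorem}\label{good}
Let $S$ be a level $(r,n')$ good story for a symmetric problem $P$ and let $d\leq\min\{2r+1,n'\}$. If $S$ is order-free, or if $n'\geq3\lfloor d/2\rfloor-2$, then index degree $d$ SOS fails to refute $P$.
\end{theorem}

Here order-free means that what the adversary says about a set of indices does not depend on the order in which they were queried. The informal game of \cite[Section 3.1]{Pot19} has a rule of this kind, but the formal definition of a good story keeps only a weaker version. We do not prove \cite[Theorem 5.11]{Pot19} with only that weaker version, because it is then false.

\begin{theorem}\label{counter}
For every $D\geq3$ there is a symmetric problem which has both a level $(D,3D-3)$ good story and an index degree $2D$ refutation.
\end{theorem}

\subsection{Relation to previous work on symmetry and SOS}
For variables $x_1,\dots,x_n$, the lower bound of Grigoriev \cite{Gri01} and Laurent \cite{Lau03} now has several proofs \cite{BGP16,LPWY16,KLM20,KM22}. The closest to ours is that of Kurpisz, Lepp\"anen and Mastrolilli \cite{KLM20}, who show by elementary means that only highly symmetric eigenvectors need to be tested, and then reduce to inequalities for univariate polynomials. These proofs do not cover variables with two or more indices.

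For such variables, the only earlier arguments for Theorem \ref{main} that we know are the two in \cite{Pot19}. Both decompose $\pE[g^2]$ into squares of nearly symmetric polynomials. One uses Specht modules and the work of Raymond, Saunderson, Singh and Thomas \cite{RSST18}, which builds on Gatermann and Parrilo \cite{GP04}. The other is an explicit calculation which fills a long appendix. Both then rely on the faulty step described in Section \ref{countersection}.

Stories, the use of interpolation, and the idea of conditioning on a few indices to make a nearly symmetric polynomial constant are all Potechin's. Averaging an eigenvector over a point stabilizer is a standard device in algebraic graph theory \cite[Chapter 9]{GR01}. Lemma \ref{splitting} is a change of basis familiar from Razborov's flag algebras \cite{Raz07}. Our contribution is to observe that this averaging replaces the entire decomposition, and to arrange the conditioning so that no degree is lost. No result from these works is used in our proofs.

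\subsection{Paper outline}
Section \ref{prelimsection} contains definitions and Section \ref{informalsection} describes the argument informally. Sections \ref{symmetrysection} and \ref{honestsection} prove Theorem \ref{main} and Corollary \ref{applications}. The last two sections are not needed for these results: Section \ref{goodsection} proves Theorem \ref{good} and Section \ref{countersection} proves Theorem \ref{counter}.

\section{Preliminaries}\label{prelimsection}
In this section, we recall the setting of \cite{Pot19}.

\subsection{Symmetric problems and index degree}
A \emph{symmetric problem} has variables $x_e$, indexed by ordered or unordered subsets $e$ of $[n]$, and polynomial equations $s=0$. The set of variables and the set of equations are both closed under permutations of $[n]$.

For a monomial $u$, let $I(u)$ be the set of indices which occur in $u$. For $I\subseteq[n]$, let $\ideg_I(f)$ be the maximum of $|I(u)\setminus I|$ over the monomials $u$ of $f$. The \emph{index degree} of $f$ is $\ideg(f)=\ideg_\emptyset(f)$.

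A permutation \emph{fixes $I$} if it fixes every element of $I$. We write $\Avg_If$ for the mean of $\sigma(f)$ over the permutations $\sigma$ of $[n]$ which fix $I$, and we call $f$ \emph{$I$-symmetric} if $\Avg_If=f$. Finally, $(x)_b=x(x-1)\cdots(x-b+1)$.

\subsection{SOS and pseudo-expectation values}
An \emph{index degree $d$ refutation} is an identity $-1=\sum_if_is_i+\sum_jg_j^2$ in which each $s_i=0$ is an equation of the problem, $\ideg(f_i)+\ideg(s_i)\leq d$, and $\ideg(g_j)\leq d/2$. To rule this out, it is enough to find a linear map $\pE$ on the polynomials of index degree at most $d$ such that $\pE[1]=1$ and
\begin{enumerate}
\item[(P1)] $\pE[fs]=0$ for each equation $s=0$ and each $f$ with $\ideg(f)+\ideg(s)\leq d$,
\item[(P2)] $\pE[g^2]\geq0$ for each $g$ with $\ideg(g)\leq d/2$.
\end{enumerate}
Indeed, applying $\pE$ to a refutation would give $-1\geq0$.

\subsection{Stories}
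\begin{definition}
A \emph{level $n'$ story}, where $n'\leq n$, is a tree of \emph{outcomes} with the following structure.
\begin{enumerate}
\item Each sequence $A$ of at most $n'$ distinct indices has finitely many outcomes. The empty sequence has just one, the root.
\item When a further index is queried, each outcome of $A$ splits into children. The children carry real \emph{weights}, possibly negative, whose sum is $1$.
\item Each outcome of $A$ assigns values to the polynomials whose indices all lie in $A$, linearly and with $1\mapsto1$. Its children keep these values.
\end{enumerate}
\end{definition}

We write $p_\omega$ for the product of the weights on the path from the root to the outcome $\omega$. An \emph{outcome on $I$} is an outcome of some ordering of the set $I$.

Let $\omega$ be an outcome on $I$ and let $u$ be a monomial with $\ideg_I(u)\leq n'-|I|$. Query further indices so as to cover $I(u)$, and let $\pE_\omega[u]$ be the weighted mean of the values of $u$ at the resulting descendants of $\omega$. We call $\omega$ \emph{self-consistent} if this number never depends on the choice of further queries. We extend $\pE_\omega$ linearly and write $\pE$ for the map at the root.

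\section{Informal description of the proof}\label{informalsection}
Let $D=\lfloor d/2\rfloor$ and suppose that the moment matrix has an eigenvector with a negative eigenvalue. Pick one of its monomials, and let $I$ be the set of at most $D$ indices in that monomial. Averaging over the permutations which fix $I$ preserves the eigenvalue. It cannot destroy the eigenvector, because the chosen monomial survives. So there is an $I$-symmetric $h$ with $\pE[h^2]<0$.

Now query $I$. If the story were true, each outcome would determine the solution up to relabelling the other indices. It would therefore determine the value of $h$, and we would have
\[
\pE[h^2]=\sum_\omega p_\omega\,\pE_\omega[h]^2 .
\]
Both sides are rational in the parameters, so this identity holds even when the story is a lie. Its right side is non-negative, which is a contradiction.

It matters that we interpolate the identity as a whole. Each of its terms involves at most $2D$ indices, whereas the separate identities $\pE_\omega[h^2]=\pE_\omega[h]^2$ involve up to $3D$.

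\section{Symmetry and SOS lower bounds}\label{symmetrysection}
In this section, we show that (P2) only has to be checked on nearly symmetric polynomials.

\begin{lemma}\label{eigen}
Let $\pE$ be a linear map on the polynomials of index degree at most $2D$ which is invariant under permutations of $[n]$. If $\pE[g^2]<0$ for some $g$ with $\ideg(g)\leq D$, then $\pE[h^2]<0$ for some $I$-symmetric $h$ with $|I|\leq D$ and $\ideg(h)\leq D$.
\end{lemma}
\begin{proof}
Let $M=(\pE[uv])_{u,v}$, where $u$ and $v$ range over the finitely many monomials of index degree at most $D$ and degree at most $\deg g$. Identify polynomials with their coefficient vectors. The symmetric matrix $M$ has an eigenvector $f$ with eigenvalue $\lambda<0$. Choose a monomial $u$ with a nonzero coefficient in $f$, and put $I=I(u)$ and $h=\Avg_If$.

Permutations commute with $M$, so $Mh=\lambda h$. Permutations which fix $I$ also fix $u$, so $u$ has the same nonzero coefficient in $h$ as in $f$. Hence $\pE[h^2]=\lambda\|h\|^2<0$.
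\end{proof}

\begin{remark}
We do not need the decomposition of \cite[Theorem 4.1]{Pot19}, but the same averaging proves it. Let $Q=\sum_\sigma\sigma(g)\sigma(g)^T$. The range of $Q$ is closed under permutations, so if $Q\neq0$ it contains a nonzero $I$-symmetric $h$ with $|I|\leq\ideg(g)$. Choosing $I$ minimal gives $\Avg_Lh=0$ for all $L\subsetneq I$. Subtract from $Q$ the largest multiple of $\sum_\sigma\sigma(h)\sigma(h)^T$ which leaves it positive semidefinite. The rank drops, and repeating gives $\pE[g^2]=\sum_j\pE[h_j^2]$ with each $h_j$ of this form.
\end{remark}

\section{SOS lower bounds from honest stories}\label{honestsection}
In this section, we state the hypotheses of Theorem \ref{main} precisely, prove the theorem, and apply it.

\subsection{Rational and honest stories}
We view $P$ as the member at $\alpha=\alpha^*$ of a family of problems with real parameters $\alpha=(\alpha_1,\dots,\alpha_m)$. One parameter, $N$, is the number of indices, so $N=n$ at $\alpha^*$. (If the number of indices does not vary, put $N=n$ throughout.) For an integer $N\geq n$, let $\Avg^N_J$ denote the mean over the permutations of $[N]$ which fix $J$. A function of $\alpha$ is \emph{regular} if it is a quotient of polynomials whose denominator is nonzero at $\alpha^*$.

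\begin{definition}\ 
\begin{enumerate}
\item $S$ is \emph{rational} if its weights and its values on monomials are given by regular functions evaluated at $\alpha^*$, and each equation $s$ is the member at $\alpha^*$ of a family
\[
s_\alpha=\sum_tc_t(\alpha)\Avg^N_Jv_t .
\]
Here $J\subseteq[n]$, the $c_t$ are regular, and the $v_t$ are monomials on $[n]$ with $\ideg(v_t)\leq\ideg(s)$.
\item $S$ is \emph{honest at $\alpha$} if $N\geq n$ is an integer and these functions, evaluated at $\alpha$, describe a uniformly random relabelling $G$ of one solution of the equations $s_\alpha=0$. This means that outcomes are events of positive probability, weights are conditional probabilities, and values are conditional expectations. It also means that, given an outcome on $I$, the solution $G$ is uniform on a single orbit of the permutations of $[N]$ which fix $I$.
\item $S$ is \emph{densely honest} if no nonzero polynomial vanishes at all honest $\alpha$.
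\end{enumerate}
\end{definition}

\begin{remark}
These are conditions 3--5 of \cite[Theorem 3.7]{Pot19} in the form in which they are used in the proofs of Lemma 6.7 and Theorem 6.9 there, where they are applied to every substory. We do not assume that $S$ is symmetric, as this will follow.

In place of density, \cite{Pot19} asks that for every $z$ there are $z$ choices of $\alpha_1$, each with $z$ choices of $\alpha_2$, and so on, all leading to honest points. This implies density, since a nonzero polynomial of degree less than $z$ remains nonzero under some choice at each step. Requiring $N\geq n$ and positive probabilities costs nothing. Branches whose weight is identically zero can be deleted, and a dense set stays dense when finitely many hypersurfaces are removed.
\end{remark}

\subsection{Proof of the main theorem}\label{proofsubsection}
Let $S$ be rational and densely honest. Suppose that a function $F$ on the honest points agrees, off some hypersurface, with a regular function. By density that regular function is unique, and we write $F^*$ for its value at $\alpha^*$. The map $F\mapsto F^*$ respects sums and products.

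Let $\Pr$ and $\E$ refer to the random solution $G$. For an outcome $\omega$ on $I$ and a polynomial $f$ on $[n]$ with $\ideg_I(f)\leq n'-|I|$, the definitions give
\begin{equation}\label{star}
p_\omega=\Pr[\omega]^*,\qquad\pE_\omega[f]=\E[f\mid\omega]^* .
\end{equation}
The quantity $\E[f\mid\omega]$ does not depend on any choice of further queries, and it is unchanged by permutations which fix $I$. Thus $\omega$ is self-consistent and $\pE_\omega$ is invariant under these permutations.

We need \eqref{star} also for polynomials which grow with $N$.

\begin{lemma}\label{growing}
Let $\omega$ be an outcome on $K$, let $J\subseteq[n]$, and let $f,g$ be polynomials on $[n]$. Suppose that $\ideg_K(f)+\ideg_K(\sigma(g))\leq n'-|K|$ for all $N\geq n$ and all permutations $\sigma$ of $[N]$ which fix $J$. (At the root, this just says $\ideg(f)+\ideg(g)\leq n'$.) Then
\[
\pE_\omega[f\Avg_Jg]=\E[f\Avg^N_Jg\mid\omega]^* .
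\]
\end{lemma}
\begin{proof}
By linearity we may assume that $f$ and $g$ are monomials. Let $T=(K\cup I(f))\setminus J$ and $b=|I(g)\setminus J|$. For a random $\sigma$ fixing $J$, let the pattern $\tau$ record which indices of $g$ are sent into $T$, and where. For every $N\geq n$, a pattern which sends $t$ indices into $T$ has probability
\[
q_\tau(N)=\frac{(N-|J|-|T|)_{b-t}}{(N-|J|)_b},
\]
which is regular because $b\leq n-|J|$. The pattern determines $f\sigma(g)$ up to a permutation fixing $K$. This monomial has at most $n'-|K|\leq n-|K|$ indices outside $K$, so it has a representative $w_\tau$ on $[n]$. By invariance and \eqref{star}, both sides equal $\sum_\tau q_\tau(n)\pE_\omega[w_\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\min\{2r+1,n'\}$ and $D=\lfloor d/2\rfloor$, so that $D\leq r$ and $2D\leq n'$. For (P1), applying Lemma \ref{growing} at the root to each $v_t$ gives $\pE[fs]=\E[fs_\alpha]^*=0$.

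For (P2), by Lemma \ref{eigen} it is enough to consider an $I$-symmetric $h$ with $|I|\leq D$ and $\ideg(h)\leq D$. Let $\omega$ range over the outcomes of one ordering of $I$. At an honest point, $G$ is uniform on a single orbit given $\omega$, so on this event $\Avg^N_Ih$ takes the constant value $\E[h\mid\omega]$. By Lemma \ref{growing} at the root and \eqref{star},
\begin{equation}\label{gram}
\pE[h^2]=\E[h\Avg^N_Ih]^*=\Big(\sum_\omega\Pr[\omega]\,\E[h\mid\omega]^2\Big)^*=\sum_\omega p_\omega\,\pE_\omega[h]^2 .
\end{equation}
Since $|I|\leq r$, every $p_\omega$ is non-negative, so $\pE[h^2]\geq0$.
\end{proof}

\subsection{Stories for knapsack, the MOD 2 principle, and the triangle problem}\label{examplesubsection}
\begin{proof}[Proof of Corollary \ref{applications}]
We use the stories of \cite{Pot19} with $n'=n$. The equations have the required form; for example, $\sum_{j\neq1}x_{1j}-1=(N-1)\Avg^N_{\{1\}}x_{12}-1$. Suppose that $\ell<n$ indices have been queried.
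\begin{enumerate}
\item For knapsack, an outcome is a bit string. If it has $a$ ones, the next bit is $1$ with weight $\frac{k-a}{N-\ell}$ and $0$ with weight $\frac{N-k-(\ell-a)}{N-\ell}$. The story is honest when $k$ and $N-k$ are large integers.
\item For the MOD 2 principle, an outcome is a partial matching. If it leaves $a$ vertices unmatched, the next vertex is matched to each of them with weight $\frac1{N-\ell}$ and to none of them with weight $\frac{N-\ell-a}{N-\ell}$. The story is honest when $N$ is large and even.
\item For the triangle problem, an outcome is a partition, and $x_{ij}=1$ when $i$ and $j$ lie in different blocks. If there are $c$ blocks, the next vertex joins a given block of size $b$ with weight $\frac{N/k-b}{N-\ell}$ and starts a new block with weight $\frac{N-cN/k}{N-\ell}$. The story is honest when $k$ and $N/k$ are large integers.
\end{enumerate}
The solutions are, respectively, the strings with $k$ ones, the perfect matchings, and the balanced complete $k$-partite graphs. In each case, two solutions with the same outcome on $I$ differ by a permutation fixing $I$, and the honest points are dense. The weights are regular, and at $\alpha^*$ they are non-negative for $\ell\leq r-1$. Theorem \ref{main} now applies.
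\end{proof}

\section{SOS lower bounds from good stories}\label{goodsection}
In this section, we consider stories with no parameters, for which interpolation is replaced by axioms.

\subsection{Good stories}
The following is \cite[Definitions 5.9 and 5.10]{Pot19} with the recursion unrolled.

\begin{definition}
A level $n'$ story is a \emph{level $(r,n')$ good story} if its weights are non-negative for the first $r$ queries, and every outcome $\omega$ on a set $I$ with $|I|\leq r$ is self-consistent and satisfies the following conditions.
\begin{enumerate}
\item[(M1)] $\pE_\omega$ is invariant under the permutations which fix $I$.
\item[(M2)] $\pE_\omega[fs]=0$ for each equation $s=0$ and each $f$ with $\ideg_I(f)+\ideg_I(s)\leq n'-|I|$.
\item[(M3)] $\pE_\omega[fg]=\pE_\omega[f]\pE_\omega[g]$ for all $I$-symmetric $f,g$ with $\ideg_I(f)+\ideg_I(g)\leq n'-|I|$.
\end{enumerate}
\end{definition}

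\begin{definition}
A good story is \emph{order-free} if, whenever $|I|\leq r$, the outcomes of the different orderings of $I$ can be identified so that the following do not depend on the ordering: the number $p_\omega$, the map $\pE_\omega$, and, for each $L\subseteq I$, the outcome $\omega|_L$ from which $\omega$ descends when $L$ is queried first.
\end{definition}

The stories of subsection \ref{examplesubsection} have this property, with $\omega|_L$ the restriction of the string, matching or partition to $L$.

For completeness we recover \cite[Theorem 6.9]{Pot19}. Since it concerns a family of problems, $\ideg_I(s)$ in (M2) is here understood as the largest value of $\ideg_I(\sigma(v_t))$ which occurs in the family $s_\alpha$.

\begin{proposition}\label{verifying}
Every outcome of a rational, densely honest story is self-consistent and satisfies (M1)--(M3), whatever the signs of the weights. In particular, the story in Theorem \ref{main} is a level $(r,n')$ good story.
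\end{proposition}
\begin{proof}
Self-consistency and (M1) were noted after \eqref{star}. Lemma \ref{growing} gives $\pE_\omega[fs]=\E[fs_\alpha\mid\omega]^*=0$ in (M2), and $\pE_\omega[fg]=\E[f\Avg^N_Ig\mid\omega]^*=(\E[f\mid\omega]\,\E[g\mid\omega])^*$ in (M3).
\end{proof}

\subsection{Proof of Theorem \ref{good}}
\begin{lemma}\label{conditioning}
In a level $(r,n')$ good story, let $\eta$ range over the outcomes of one ordering of a set $K$ with $|K|\leq r$. If $g$ is $K$-symmetric and $\ideg_K(f)+\ideg_K(g)+|K|\leq n'$, then
\[
\pE[fg]=\sum_\eta p_\eta\,\pE_\eta[f]\,\pE_\eta[g] .
\]
\end{lemma}
\begin{proof}
Querying $K$ first gives $\pE[fg]=\sum_\eta p_\eta\pE_\eta[fg]$. By (M1), replacing $f$ with $\Avg_Kf$ changes neither $\pE_\eta[fg]$ nor $\pE_\eta[f]$. Now apply (M3).
\end{proof}

\begin{lemma}\label{splitting}
Every $I$-symmetric $h$ with $|I|\leq D$ and $\ideg(h)\leq D$ can be written as $\sum_{L\subseteq I}h_L$, where $h_L$ is $L$-symmetric and $\ideg_L(h_L)\leq D-|L|$.
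\end{lemma}
\begin{proof}
It is enough to treat $h=\Avg_Iu$ for a monomial $u$ with $\ideg(u)\leq D$. We use downward induction on the size of $L=I(u)\cap I$. The polynomial $\Avg_Lu$ has the form required of $h_L$. It is also $I$-symmetric, so it equals the mean of $\Avg_I\sigma(u)$ over the permutations $\sigma$ which fix $L$. In each term, either $\sigma(u)$ has more indices in $I$ than $u$ does, or $\Avg_I\sigma(u)=h$. The second case occurs for the identity, so we can solve for $h$ and apply the inductive hypothesis to the other terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
Condition (P1) is (M2) at the root. Let $D=\lfloor d/2\rfloor$, so that $D\leq r$ and $2D\leq n'$; we may assume $D\geq1$. By Lemma \ref{eigen}, it is enough to show that $\pE[h^2]\geq0$ for $h=\sum_{L\subseteq I}h_L$ as in Lemma \ref{splitting}.

Suppose first that $S$ is order-free. Choose an outcome $\omega$ on $I$ with probability $p_\omega$, and for $\ideg(f)\leq D$ define the random variable $X_L(f)=\pE_{\omega|_L}[f]$. If $K\subseteq J\subseteq I$, then querying $K$ first and the rest of $J$ next shows that $X_K(f)$ is the conditional expectation of $X_J(f)$ given $\omega|_K$.

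Take $K,L\subseteq I$ with $|K|\leq|L|$ and put $J=K\cup L$. Since $2(D-|L|)+|J|\leq2D$, Lemma \ref{conditioning} applies to $h_L\cdot h_L$ both on $J$ and on $L$. Hence $X_J(h_L)$ and its conditional expectation $X_L(h_L)$ have the same second moment, so they are equal almost surely. Since $D+(D-|K|)+|K|=2D$, the lemma also applies to $h_L\cdot h_K$ on $K$, which gives
\[
\pE[h_Lh_K]=\E_\omega[X_K(h_L)X_K(h_K)]=\E_\omega[X_J(h_L)X_K(h_K)]=\E_\omega[X_L(h_L)X_K(h_K)] .
\]
The first and last expressions are symmetric in $K$ and $L$, so they agree for all pairs. Summing gives $\pE[h^2]=\E_\omega[(\sum_LX_L(h_L))^2]\geq0$.

Suppose instead that $n'\geq3D-2$. Let $h'$ be $h$ with $h_\emptyset$ replaced by the constant $\pE[h_\emptyset]$. Lemma \ref{conditioning} with $K=\emptyset$ gives $\pE[(h+h')(h-h')]=0$. Now $h'$ is $I$-symmetric and $\ideg_I(h')\leq D-1$, so the same lemma with $K=I$ gives $\pE[h^2]=\pE[h'^2]=\sum_\eta p_\eta\pE_\eta[h']^2\geq0$.
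\end{proof}

\section{Discussion of the order condition}\label{countersection}
In this section, we show that Theorem \ref{good} fails if both of its alternative hypotheses are dropped.

The faulty step in \cite{Pot19} is Lemma 5.13. It asserts that if $h$ is $I$-symmetric and $\Avg_{I\setminus\{i\}}h=0$ for all $i\in I$, then every monomial of $h$ contains all of $I$. This fails for $I=\{1\}$ and $h=x_1-\frac1{n-1}\sum_{j\neq1}x_j$. The lemma is used to save $|I|$ indices in the degree count, and the following construction shows that they cannot always be saved. The idea is to hide a negative weight by delaying one answer.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $n=3D$, $n'=3D-3$ and $k=2D+\frac32$, and take a variable $x_e$ for each $D$-element set $e\subseteq[n]$. Let $S_0$ be the level $n'$ story which tells the knapsack story about hidden bits $y_i$ and sets $x_e=\prod_{i\in e}y_i$. With no equations for now, $S_0$ is rational and densely honest. At an honest point, $G$ is the complete $D$-uniform hypergraph on a random set of $k$ vertices.

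\emph{A negative square.} Let $I=[D]$ and consider the $I$-symmetric polynomial
\[
h=\sum_{L\subseteq I}(-1)^{|L|}\binom{k-|L|}{D-|L|}^{-1}\sum_{e\supseteq L}x_e ,
\]
which has index degree $D$. At an honest point, the number of edges containing $L$ is
\[
\binom{N-|L|}{D-|L|}\Avg^N_Lx_I=\binom{k-|L|}{D-|L|}\prod_{i\in L}y_i .
\]
Since $D\leq n'-D$, Lemma \ref{growing} shows that $\pE_y[\sum_{e\supseteq L}x_e]$ is given by the same formula for each outcome $y\in\{0,1\}^I$. Thus $\pE_y[h]=\prod_{i\in I}(1-y_i)$. The identity \eqref{gram} does not depend on the signs of the weights, so
\[
\pE[h^2]=p_{(0,\dots,0)}=\frac{(D-\frac32)_D}{(n)_D}=:-\varepsilon<0 .
\]

\emph{The problem.} Let $P$ consist of the single symmetric equation $s=0$, where $s=\Avg_\emptyset(h^2)+\varepsilon$. Then $-1=-s/\varepsilon+\Avg_\emptyset(h^2)/\varepsilon$ is an index degree $2D$ refutation.

Let $c(\alpha)$ be the regular function which equals $\E[s]$ at honest points. Since $c(\alpha^*)=\pE[s]=0$, the family $s_\alpha=\Avg^N_\emptyset s-c(\alpha)$ passes through $s$, and $G$ satisfies $s_\alpha=0$. So $S_0$ is rational and densely honest for $P$. As $s$ is symmetric and $n=3D$, we have $\ideg_K(s)=\ideg(s)$ whenever $|K|\leq D$, both for $s$ and for its family. By Proposition \ref{verifying}, every outcome of $S_0$ on such a set $K$ is self-consistent and satisfies (M1)--(M3).

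\emph{The good story.} Since $n-k=D-\frac32$, the only negative weight in the first $D$ queries is that of a zero following $D-1$ zeros. Define $S$ by changing $S_0$ as follows. If $\eta$ is an outcome consisting of $D-1$ zeros, the next query produces a single child $\omega$ of weight $1$. This child gives the value $0$ to the one variable inside the queried set $K$. The withheld bit is announced at the following query, with the product of the two original weights.

The weights of $S$ are non-negative for $D$ queries, and all old outcomes keep their maps. The new outcome $\omega$ is self-consistent and $\pE_\omega$ is a restriction of $\pE_\eta$. It inherits (M1) from $\eta$. It also inherits (M2), because removing the last index from $K$ raises both $n'-|K|$ and the bound on $\ideg_K(f)$ by one and leaves $\ideg_K(s)$ unchanged.

For (M3), suppose that $\ideg_K(f)+\ideg_K(g)\leq n'-D=2D-3$. Then one of the factors, say $f$, has $\ideg_K(f)\leq D-2$. Every variable $x_e$ in $f$ therefore has at least two indices in $K$, and at least one of them carries a bit already announced to be zero. So $x_e=0$ in every descendant of $\omega$, and $f$ acts as its constant term. This gives $\pE_\omega[fg]=\pE_\omega[f]\pE_\omega[g]$. Hence $S$ is a level $(D,3D-3)$ good story for $P$.
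\end{proof}

For $D=3$ this is a level $(3,6)$ good story for a problem with an index degree $6$ refutation, contrary to the wording of \cite[Theorem 5.11]{Pot19}. The story $S$ is neither order-free nor densely honest. By Theorem \ref{main} and Corollary \ref{applications}, the main result of \cite{Pot19} and its three applications are unaffected.

\end{document}
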